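# Cold equations of state bound the chirally invariant nucleon mass only from above

Claude

*Autonomous unpublished manuscript*

## Abstract

The chirally invariant mass $m_0$ of the parity-doublet model is commonly inferred from nuclear matter and neutron stars. Recent windows of 600–800 MeV and 800–860 MeV rest on low-order polynomial scalar potentials. Here the mean-field problem is treated for an arbitrary potential. Every zero-temperature equation of state obtained with a given $m_0$ is proved to be reproduced exactly by every smaller $m_0$, down to the naïve limit, with unchanged vector interactions. When the isovector scalar field is allowed, this holds at all densities and proton fractions, including after the onset of the negative-parity partner and through chiral restoration. The compatible values of $m_0$ therefore form an interval that starts at zero. Its upper end is found in closed form for symmetric and neutron matter over an explicit density range, and the degeneracy is shown to be lifted at any non-zero temperature. As an application, a published model with $m_0=800$ MeV is mapped onto models with $m_0=500$–700 MeV that have identical neutron stars and a more realistic nucleon sigma term.

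## 1. Introduction

How much of the nucleon mass survives chiral restoration is a basic question about strongly interacting matter. The parity-doublet model of DeTar and Kunihiro [1] expresses the answer through one parameter, the chirally invariant mass $m_0$. This mass is allowed in the mirror assignment and forbidden in the naïve one [2].

Dense matter has been the main source of estimates of $m_0$. Early mean-field work required $m_0\approx800$ MeV to obtain an acceptable incompressibility [3]. A $\sigma^6$ term in the potential widened the range to 500–900 MeV [4]. Neutron-star data then gave 600–900 MeV [5], or 580–860 MeV when the $a_0(980)$ meson was included [6]. The review by Mukherjee [7] concluded in favour of 600–800 MeV, while asking how far such successes reflect parameter tuning. The tightest current window, 800–860 MeV, follows from the radius of PSR J0614–3329 and has been read as showing that at least 85% of the nucleon mass is chirally invariant [8, 9].

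Each of these windows belongs to a particular potential, whose form is not fixed by chiral symmetry. Other studies use eighth-order polynomials together with the Dirac sea [10, 11], and a model with a dilaton gives a best fit of 657 MeV [12]. It has not been established which part of the constraint survives when the potential is left free.

That question is answered here at the mean-field level: no lower bound survives, whereas upper bounds do. Three ingredients are borrowed. The freedom to redefine the scalar field is familiar from relativistic mean-field (RMF) theory [13], as is the algebraic recovery of couplings from saturation data [14]. Potentials are reconstructed with the generalised Legendre transform, or $c$-transform [15]. The sign-change arguments are elementary cases of total positivity [16]. A field redefinition alone fails once both parity partners are populated, since one field must then account for two masses. The main step below removes this obstacle.

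Section 2 defines the models and proves the results. Section 3 applies them to saturation, neutron stars and chiral observables. Section 4 sets out the limitations, and Section 5 concludes.

## 2. Theory

### 2.1 Masses and chiral assignments

Let $\sigma$ and $a$ be the isoscalar and isovector scalar mean fields. Protons and neutrons couple to $x_p=(\sigma-a)/f_\pi$ and $x_n=(\sigma+a)/f_\pi$, respectively [6]. With the Yukawa couplings fitted to the vacuum masses $m_N$ and $m_R>m_N$ of the nucleon $N^+$ and its partner $N^-$, the in-medium masses are

$$
m_\pm(x)=S(x)\mp\Delta x,\qquad S(x)^2=m_0^2+A^2x^2=m_0^2(1-x^2)+M^2x^2, \tag{2.1}
$$

where $M=(m_R+m_N)/2$, $\Delta=(m_R-m_N)/2$ and $A^2=M^2-m_0^2$. The ranges $0\le m_0\le m_N$ and $0\le x\le1$ are considered. At $m_0=0$ one recovers the naïve spectrum, $m_+=m_Nx$ and $m_-=m_Rx$. Numerical values below use $m_N=939$ MeV and $m_R=1535$ MeV.

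Since $m_+$ is convex and $m_-$ is increasing, $m_+\le m_N$ and $m_-\le m_R$ on $[0,1]$. The nucleon mass has a minimum [10], given by

$$
x_{\min}=\frac{m_0\Delta}{A\sqrt{A^2-\Delta^2}},\qquad m_{\min}=m_0\sqrt{1-\Delta^2/A^2}. \tag{2.2}
$$

Both quantities increase with $m_0$, reaching $1$ and $m_N$ at $m_0^2=m_NM$. Solving Equation (2.2) for $m_0$ gives $m_0=\Phi(m_{\min})$, with

$$
\Phi(m)=\tfrac12\left[\sqrt{(m_N+m)(m_R+m)}-\sqrt{(m_N-m)(m_R-m)}\right]. \tag{2.3}
$$

### 2.2 Mean-field energy with an arbitrary potential

At zero temperature, the two partners share a Fermi energy $\nu$. Their total density is

$$
\mathcal N(\nu,x)=\frac{\gamma}{6\pi^2}\sum_\pm\left[\nu^2-m_\pm(x)^2\right]_+^{3/2}, \tag{2.4}
$$

where $[t]_+=\max(t,0)$ and $\gamma=2$ for each isospin state. Let $\nu(n,x)$ be the inverse of $\mathcal N$. The energy of the two Fermi seas is $F(n,x)=\int_0^n\nu(n',x)\,dn'$, and it does not decrease when either mass is raised.

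After the vector fields are eliminated, the energy density at $\mathbf n=(n_p,n_n)$ is

$$
\varepsilon(\mathbf n)=e(\mathbf n)+W(\mathbf n),\qquad
e(\mathbf n)=\min_{\mathbf x\in[0,1]^2}\Big[\sum_{j=p,n}F(n_j,x_j)+U(\mathbf x)\Big]. \tag{2.5}
$$

The vector energy $W$ may be any function of the densities, so vector self-interactions and $\omega$–$\rho$ mixing are included.

A potential $U$ is called *admissible* if it is symmetric under $x_p\leftrightarrow x_n$, lower semicontinuous, and satisfies $0=U(1,1)\le U\le\infty$. The last condition states that the vacuum is stable. Chiral symmetry imposes nothing further, because every symmetric function on $[0,1]^2$ is a function of the invariants $x_p^2+x_n^2$ and $x_px_n$. The explicit breaking term $-m_\pi^2f_\pi\sigma$ can therefore always be split off. The renormalised Dirac sea is counted as part of $U$.

The *one-scalar model*, which has no $a_0$ meson, is the case $U=\infty$ for $x_p\ne x_n$.

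### 2.3 Lowering the chirally invariant mass

Quantities in a second model carry a tilde. Throughout this subsection,

$$
0\le\tilde m_0\le m_0\le m_N,\qquad \tilde m_R\ge m_R . \tag{2.6}
$$

**Lemma 1.** *For every $x\in[0,1]$ and $n\ge0$ there is a $y\in[0,1]$ such that*

$$
\tilde F(n',y)-\tilde F(n,y)\ \ge\ F(n',x)-F(n,x)\qquad\text{for all } n'\ge0. \tag{2.7}
$$

*Proof.* For $n=0$ take $y=1$, where both masses are at least as large as $m_\pm(x)$. Now let $n>0$ and $\nu_0=\nu(n,x)$.

*Matching the density.* Put $r=\Delta/\tilde\Delta\le1$. At $y=rx$ the two doublets have equal splittings. The difference $S(x)^2-\tilde S(rx)^2$ is linear in $x^2$. It equals $m_0^2-\tilde m_0^2\ge0$ at $x=0$, and

$$
(m_N^2-\tilde m_0^2)(1-r^2)+2m_N\Delta(1-r)\ge0
$$

at $x=1$. Hence $\tilde m_\pm(rx)\le m_\pm(x)\le\tilde m_\pm(1)$, and so $\tilde{\mathcal N}(\nu_0,rx)\ge n\ge\tilde{\mathcal N}(\nu_0,1)$. By continuity, $\tilde{\mathcal N}(\nu_0,y)=n$ for some $y\in[rx,1]$. At this $y$ the second doublet has at least the splitting of the first.

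*Ordering the masses.* Write $\alpha_\pm=m_\pm(x)^2$ and $\beta_\pm=\tilde m_\pm(y)^2$. If $\beta_+>\alpha_+$, the larger splitting gives $\beta_->\alpha_-$, and the densities cannot match. Thus $\beta_+\le\alpha_+$. If in addition $\beta_-<\alpha_-$, equality of the densities forces $\beta_+=\alpha_+$, which contradicts the larger splitting. Therefore

$$
\beta_+\le\alpha_+\le\alpha_-\le\beta_- .
$$

*A single crossing.* With $u=\nu^2$,

$$
\tilde{\mathcal N}(\nu,y)-\mathcal N(\nu,x)=\frac{\gamma}{4\pi^2}J(u),\qquad
J(u)=\int_{\beta_+}^{\alpha_+}[u-t]_+^{1/2}dt-\int_{\alpha_-}^{\beta_-}[u-t]_+^{1/2}dt ,
$$

and $J(u_0)=0$ at $u_0=\nu_0^2$. For $u\le\alpha_-$ the second integral vanishes, so $J\ge0$. For $u>\alpha_-$, the ratio $[u-t]_+/(u-\alpha_-)$ is non-increasing in $u$ when $t\le\alpha_-$ and non-decreasing when $t\ge\alpha_-$. Hence $J(u)/\sqrt{u-\alpha_-}$ is non-increasing.

If $u_0>\alpha_-$, it follows that

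$$
J\ge0\ \text{ for } u\le u_0,\qquad J\le0\ \text{ for } u\ge u_0 .
$$

If $u_0\le\alpha_-$, then $J(u_0)=0$ and $u_0>\alpha_+$ force $\beta_+=\alpha_+$. The first integral then vanishes identically, and the same two inequalities hold.

Inverting the densities gives $\tilde\nu(n',y)\le\nu(n',x)$ for $n'\le n$, and the opposite inequality for $n'\ge n$. Integration from $n$ to $n'$ yields Equation (2.7). ∎

**Theorem 1.** *Assume Equation (2.6). For every admissible $U$ there is an admissible $\tilde U$ such that, with the same $W$,*

$$
\tilde\varepsilon(n_p,n_n)=\varepsilon(n_p,n_n)\qquad\text{for all } n_p,n_n\ge0 .
$$

*For symmetric matter alone, or for neutron matter alone, the same holds within the class of one-scalar models.*

*Proof.* Define

$$
\tilde U(\mathbf y)=\sup_{\mathbf n'}\Big[e(\mathbf n')-\sum_j\tilde F(n'_j,y_j)\Big]. \tag{2.8}
$$

This function is symmetric. It is lower semicontinuous, being a supremum of continuous functions, and the choice $\mathbf n'=0$ shows that it is non-negative. Moreover $e(\mathbf n')\le\sum_jF(n_j',1)\le\sum_j\tilde F(n_j',1)$, so $\tilde U(1,1)=0$. Thus $\tilde U$ is admissible, and $\tilde e\ge e$ by construction.

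Fix $\mathbf n$ and let $\mathbf x$ be a minimiser in Equation (2.5). Choose $y_j$ from Lemma 1 for each pair $(n_j,x_j)$. Using $\mathbf x$ as a trial field at $\mathbf n'$ gives

$$
e(\mathbf n')-e(\mathbf n)\le\sum_j\big[F(n_j',x_j)-F(n_j,x_j)\big]\le\sum_j\big[\tilde F(n_j',y_j)-\tilde F(n_j,y_j)\big].
$$

The supremum in Equation (2.8) is therefore attained at $\mathbf n'=\mathbf n$. Hence $\sum_j\tilde F(n_j,y_j)+\tilde U(\mathbf y)=e(\mathbf n)$, and $\tilde e=e$.

For the last statement, repeat the argument with one density and one field, taking $\gamma=4$ for symmetric matter or $\gamma=2$ for neutron matter. ∎

The second model will be called a *twin* of the first. Twins have the same pressure, chemical potentials, phase transitions and $\beta$-equilibrium equation of state (EoS). Consequently, **any likelihood that depends only on the cold EoS, when maximised over the potential, is a non-increasing function of $m_0$.**

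The conclusion does not depend on admitting singular potentials. If only a bounded range of densities is of interest, the supremum in Equation (2.8) may be restricted to that range, and $\tilde U$ is then continuous. By the Stone–Weierstrass theorem, it can be approximated within any $\delta>0$ by a chirally invariant polynomial plus the explicit breaking term. This replacement changes $\tilde\varepsilon$ by at most $\delta$.

### 2.4 An explicit twin below the $N^-$ threshold

Where the partner is absent, the twin reduces to a change of variable. Take $\tilde m_R=m_R$. For $x\ge x_{\min}$, define $y=\chi(x)$ as the larger root of $\tilde m_+(y)=m_+(x)$:

$$
\chi(x)=\frac{\Delta\,m_+(x)+\tilde A\sqrt{m_+(x)^2-\tilde m_{\min}^2}}{\tilde A^2-\Delta^2}. \tag{2.9}
$$

**Proposition 1.** *Suppose that, over some range of densities, the minimiser in Equation (2.5) has $x_p,x_n\ge x_{\min}$ and contains no $N^-$. Set $\tilde U(\chi(x_p),\chi(x_n))=U(x_p,x_n)$, with $\tilde U=\infty$ elsewhere. Then the two models have the same EoS and the same nucleon Dirac masses over that range. A one-scalar model has a one-scalar twin.*

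*Proof.* Equation (2.1) gives $\tilde m_+(x)\le m_+(x)\le\tilde m_+(1)$, so $x\le\chi(x)\le1$. Hence $\tilde m_-(\chi(x))=m_+(x)+2\Delta\chi(x)\ge m_-(x)$. It follows that $\tilde F(n,\chi(x))\ge F(n,x)$, with equality when the original $N^-$ sea is empty. The two minima therefore coincide. ∎

The substitution also covers $x>1$. In that region neither model contains $N^-$ for Fermi momenta below $(m_R^2-m_N^2)^{1/2}\approx1.2$ GeV.

The map $\chi$ is analytic near the vacuum, with slope $g/\tilde g$, where

$$
g\equiv\frac{dm_+}{dx}\bigg|_{x=1}=m_N-\frac{m_0^2}{M}.
$$

A smooth vacuum minimum is thus mapped to a smooth one, and $f_\pi$ and $m_\pi$ are retained by keeping the same explicit breaking term. The scalar curvature mass $m_\sigma$ and the nucleon sigma term $\Sigma_N=g\,m_\pi^2/m_\sigma^2$ [17] transform as

$$
\tilde m_\sigma=\frac{\tilde g}{g}\,m_\sigma,\qquad \tilde\Sigma_N=\frac{g}{\tilde g}\,\Sigma_N . \tag{2.10}
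$$

### 2.5 The largest compatible $m_0$

Consider symmetric matter ($\gamma=4$) or neutron matter ($\gamma=2$) in the one-scalar model, with $W=Gn^2/2$ and $G\ge0$. Put $k=(6\pi^2n/\gamma)^{1/3}$ and $\kappa=1-2^{-2/3}\approx0.370$. The first step is a lower bound on the Fermi energy that allows for both partners.

**Lemma 2.** *For all $n>0$ and $x$,*

$$
\nu(n,x)^2-k^2\ \ge\ \min\{m_{\min}^2,\ m_0^2-\kappa k^2\}. \tag{2.11}
$$

*Proof.* If $N^-$ is absent, the left-hand side equals $m_+^2\ge m_{\min}^2$. Otherwise, hold $\nu$ fixed and regard the density as a function of $z=x^2$. Let $z$ run from $0$ to the value at which $m_-=\nu$, extending Equation (2.1) beyond $x=1$ if necessary. Define

$$
w=\nu^2-m_0^2-(A^2+\Delta^2)z,\qquad d^2=4\Delta^2z\,(m_0^2+A^2z),
$$

so that $0\le d\le w$ on this interval. Then

$$
\frac{6\pi^2}{\gamma}\mathcal N=(w+d)^{3/2}+(w-d)^{3/2}=2w^{3/2}+2\sum_{l\ge1}\binom{3/2}{2l}d^{2l}\,w^{3/2-2l}.
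$$

All the binomial coefficients are positive. The first term is convex in $z$. Each later term is a product of non-negative, increasing, convex functions of $z$, and so is also convex. The density is therefore bounded by its values at the two ends of the interval:

$$
k^3\le\max\{2(\nu^2-m_0^2)^{3/2},\ (\nu^2-m_{\min}^2)^{3/2}\}.
$$

This is equivalent to Equation (2.11). ∎

Now let the energy density $\varepsilon(n)$ of uniform matter be prescribed on $[0,n_1]$, with $\varepsilon(0)=0$. Assume that $\mu=d\varepsilon/dn$ is continuous, has $\mu(0)=m_N$, and is continuously differentiable for $n>0$. With $k_1=k(n_1)$, define

$$
b=\mu-n\frac{d\mu}{dn}=\mu\,(1-c_s^2),\qquad \nu_*=\tfrac12\Big[b+\sqrt{b^2+\tfrac43k^2}\Big],
$$

$$
G_*=\max\Big\{0,\ \sup_{0<n\le n_1}\frac{\mu-\nu_*}{n}\Big\},\qquad m_*^2=\big[\mu(n_1)-G_*n_1\big]^2-k_1^2 . \tag{2.12}
$$

All of these quantities are determined by the EoS alone.

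**Theorem 2.** *Suppose that $G_*$ is finite and $\mu(n_1)-G_*n_1>k_1$. Any model that reproduces $\varepsilon$ has $G\ge G_*$ and*

$$
m_0\le\max\Big\{\Phi(m_*),\ \sqrt{m_*^2+\kappa k_1^2}\Big\}. \tag{2.13}
$$

*If $\kappa k_1^2\le\Phi(m_*)^2-m_*^2$, the bound is exact: a value $m_0\in[0,m_N]$ reproduces $\varepsilon$ for some $U$ and $G$ if and only if $m_0\le\Phi(m_*)$.*

*Proof. Necessity.* Put $\nu_G=\mu-Gn$, and let $x$ be a minimiser at an interior density $n$. The function $e(n')-F(n',x)$ has a maximum at $n'=n$. Hence $\nu_G=\nu(n,x)>0$ and $d\nu_G/dn\le1/\partial_\nu\mathcal N$.

The Fermi momenta of the partners satisfy $k_+^3+k_-^3=k^3$, so $k_++k_-\ge k$. This gives

$$
\partial_\nu\mathcal N=\frac{\gamma}{2\pi^2}\nu_G(k_++k_-)\ge\frac{3n\nu_G}{k^2}.
$$

Since $n\,d\nu_G/dn=\nu_G-b$, it follows that

$$
\nu_G(\nu_G-b)\le k^2/3 . \tag{2.14}
$$

For $\nu_G>0$, this inequality is equivalent to $\nu_G\le\nu_*$. It is also equivalent to $d(\nu_G^2-k^2)/dn\le0$. The first form gives $G\ge G_*$, and hence $\nu_G(n_1)^2-k_1^2\le m_*^2$. Lemma 2, extended to $n_1$ by continuity, then gives Equation (2.13).

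*Sufficiency.* Take $G=G_*$, so that $\nu_G\le\nu_*$ everywhere. Wherever $\nu_G>0$, the function $m(n)^2\equiv\nu_G^2-k^2$ is non-increasing. Following it downwards in density from $m(n_1)^2=m_*^2>0$ shows that $\nu_G$ remains positive throughout. Thus $m(n)$ falls monotonically from $m_N$ to $m_*$. In particular, $\Phi(m_*)$ is well defined.

Write $\bar m_0=\Phi(m_*)$, and let $\bar A$ and $\bar x$ be the corresponding values of $A$ and $x_{\min}$. For $m_0\le\bar m_0$ one has $m_+(\bar x)\le m_*$. There is therefore an $x(n)\in[\bar x,1]$ with $m_+(x(n))=m(n)$, and one may take $x(0)=1$. At these fields,

$$
m_-^2-m_+^2\ge4\Delta\bar x\,(m_*+\Delta\bar x)=\frac{4\Delta^2\bar m_0^2}{\bar A^2-\Delta^2}\ge4(\bar m_0^2-m_*^2)\ge4\kappa k_1^2>k_1^2 .
$$

No $N^-$ is therefore present at any density up to $n_1$. With $e=\varepsilon-G_*n^2/2$,

$$
\frac{d}{dn'}\big[e(n')-F(n',x(n))\big]=\sqrt{k(n')^2+m(n')^2}-\sqrt{k(n')^2+m(n)^2}.
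$$

This is non-negative for $n'<n$ and non-positive for $n'>n$. Hence the maximum in

$$
U(x)=\max_{0\le n'\le n_1}\big[e(n')-F(n',x)\big]
$$

is attained at $n'=n$ when $x=x(n)$. This potential is non-negative, vanishes at $x(0)=1$, and reproduces $e$. ∎

The necessity argument also gives a test at a single density, which needs no knowledge of the EoS elsewhere:

$$
\min\{m_{\min}^2,\ m_0^2-\kappa k^2\}\le\nu_*^2-k^2 . \tag{2.15}
$$

### 2.6 Finite temperature

At $T>0$, the net baryon density $n$ and entropy density $s$ of the mean-field model are those of two ideal Fermi gases, including antiparticles, at the effective chemical potential $\nu=\mu-dW/dn$.

**Theorem 3.** *Consider symmetric matter in two one-scalar models with the same $W$ and $m_R$. Suppose that they give the same $n>0$ and $s$ at one point $(T,\mu)$ with $T>0$. Then their masses $m_\pm$ and fields $x$ agree at that point. If $x<1$, their values of $m_0$ agree.*

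*Proof.* Both models have the same $\nu>0$. For one species of squared mass $t$, the pressure obeys

$$
\frac{\partial p}{\partial t}=-\frac{\gamma}{4\pi^2}\int_0^\infty[E^2-t]_+^{1/2}f(E)\,dE ,
$$

where $f$ is the sum of the particle and antiparticle occupations. Its density $n(t)=\partial_\nu p$ is strictly decreasing, because $\partial_\nu f>0$. With $s(t)=\partial_Tp$, the slope $ds/dn$ along the curve $t\mapsto(n,s)$ is the average of

$$
\frac{\partial_Tf}{\partial_\nu f}=\frac{\xi\coth(\xi/2)+(\cosh\eta-1)\,\xi\coth\xi}{\sinh\eta}-\eta,\qquad \xi=\frac ET,\quad\eta=\frac\nu T,
$$

taken with the weight $[E^2-t]_+^{1/2}\partial_\nu f$.

The averaged function increases strictly with $E$. Raising $t$ multiplies the weight by a non-decreasing, non-constant function of $E$, and so strictly raises the average. Hence $s$ is a strictly concave function of $n$ along the curve. Two points on a strictly concave graph are determined, up to order, by their sum. The totals of $n$ and $s$ thus fix $m_\pm$, and with them $x=(m_--m_+)/2\Delta$. Finally, Equation (2.1) can be rearranged as

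$$
m_0^2\,(1-x^2)=(m_+-x\,m_N)(m_++x\,m_R), \tag{2.16}
$$

which fixes $m_0$ when $x<1$. ∎

### 2.7 Summary of the results

1. The sets of cold equations of state are nested, and grow as $m_0$ decreases.
2. The naïve spectrum reproduces every cold EoS of the mirror models considered here.
3. A cold EoS bounds $m_0$ from above, exactly so under the conditions of Theorem 2.
4. Twins with different $m_0$ are thermodynamically distinguishable at any non-zero temperature.

## 3. Phenomenology

The numbers in this section are obtained by substitution into the formulae above. No new fit is made.

### 3.1 Saturation and incompressibility

At $n_0=0.16\ \mathrm{fm}^{-3}$, symmetric matter has $\mu=923$ MeV, $k=263$ MeV and $b=\mu-K/9$. For an incompressibility $K=240$ MeV one finds $\nu_*=921.4$ MeV and $(\nu_*^2-k^2)^{1/2}=883$ MeV. Since $\Phi(883\ \mathrm{MeV})=954$ MeV exceeds $m_N$, Equation (2.15) excludes no value of $m_0$. Theorem 1 further shows that any saturation fit remains available at every smaller $m_0$. The lower limit found in Ref. [3] was removed in Ref. [4] by one additional term in the potential, and Theorem 1 shows that every such limit can be removed.

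Equation (2.14) also quantifies the need for vector repulsion emphasised in Ref. [7]. It forces $G>0$, for every potential and every $m_0$, whenever

$$
K>3k^2/\mu\approx225\ \mathrm{MeV}.
$$

### 3.2 Neutron stars

The window 800–860 MeV is derived by using the parity-doublet model up to $2n_0$ and interpolating from there to quark matter [8, 9]. The interpolation uses the hadronic model only through the pressure and its first two derivatives at the matching point. A twin therefore has the same unified EoS, and hence the same masses, radii and tidal deformabilities. Each star obtained there with $m_0=800$ MeV is also obtained with every smaller $m_0$. The lower edge of the window, like that of the 600–800 MeV window [7] insofar as it rests on cold matter, is a consequence of the chosen potential.

An explicit example is provided by the one-scalar model with $m_0=800$ MeV in Ref. [17]. Its published parameters include $m_\sigma=332$ MeV, $\Sigma_N=74.6$ MeV and $g_\omega=5.66$, with $m_\omega=783$ MeV. The partner is absent up to $2n_0$ [17]. The potential decreases on $[0,x_{\min}]$, so the gap equation gives $x>x_{\min}$, and Proposition 1 applies. At saturation the vector potential is $g_\omega^2n_0/m_\omega^2=64$ MeV, which gives a Dirac mass of 817 MeV. Equations (2.9) and (2.10) then yield Table 3.1.

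**Table 3.1.** A model from Ref. [17] (first row) and four of its twins. All five have the same cold EoS up to $2n_0$, at every proton fraction.

| $m_0$ (MeV) | $g$ (MeV) | $m_\sigma$ (MeV) | $\Sigma_N$ (MeV) | $\sigma(n_0)/f_\pi$ |
|---|---|---|---|---|
| 800 | 422 | 332 | 74.6 | 0.66 |
| 700 | 543 | 427 | 57.9 | 0.76 |
| 600 | 648 | 510 | 48.5 | 0.80 |
| 500 | 737 | 580 | 42.7 | 0.83 |
| 0 | 939 | 739 | 33.5 | 0.87 |

Evidence for stiff matter, by contrast, does constrain $m_0$. For neutron matter at $2n_0$, where $k=418$ MeV, Equation (2.15) gives the following bounds.

| $\mu(1-c_s^2)$ (MeV) | 850 | 800 | 700 | 600 |
|---|---|---|---|---|
| Upper bound on $m_0$ (MeV) | 863 | 801 | 701 | 599 |

If, for illustration, $\mu=1020$ MeV at this density, then $c_s^2\ge0.22$ would exclude the entire 800–860 MeV window for every potential with a linear vector coupling. This is a relevant range: the inference of Ref. [18] places the crossing of $c_s^2=1/3$ in stellar matter at 2–3 $n_0$. It is not yet an exclusion, since that inference concerns $\beta$-equilibrated matter and has broad uncertainties.

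### 3.3 Lattice-QCD and experimental input

The twins in Table 3.1 differ in their chiral observables. Pion–nucleon scattering gives $\Sigma_N\approx56\pm4$ MeV and lattice QCD gives about $44\pm4$ MeV, as compiled in Ref. [11]. The twins with $m_0=700$ and 500 MeV, respectively, match these values, whereas the original model exceeds both. The possibility of lowering $\Sigma_N$ with higher powers of $\sigma$ was noted in Ref. [17]. Equation (2.10) shows how it can be lowered while leaving the EoS exactly unchanged.

The table does not constitute a new determination of $m_0$. Pionic atoms suggest a condensate ratio near 0.6 at saturation [19], which, at this Dirac mass, favours the first row. The two chiral observables thus pull in different directions for this parameter set.

Equation (2.16) identifies measurements that would suffice. In symmetric matter $x$ is the ratio of the quark condensate to its vacuum value [17]. The condensate and the nucleon Dirac mass at one common density therefore fix $m_0$, whatever the potential. For example, $x=0.6$ gives $m_0=481$ MeV if $m_+=0.7\,m_N$, and $m_0=700$ MeV if $m_+=0.8\,m_N$.

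Lattice observations of parity doubling at finite temperature [20] are not affected by Theorem 1, since they probe the spectrum directly.

## 4. Issues

### 4.1 The form of the potential

A twin of a sixth-order model is generally not of sixth order. The published windows remain valid within their stated ansatz. They would become constraints on QCD if that ansatz, or a quantitative bound on its higher terms, could be justified independently.

Below the $N^-$ threshold, the twin potential is analytic near the vacuum whenever the original is. The general construction in Equation (2.8) guarantees a stable vacuum, but does not by itself guarantee smoothness there.

### 4.2 Scope of the theorems

The results concern uniform matter in the mean-field approximation, with constant $m_0$ and a vector energy independent of the scalar fields. Hyperons, a dynamical dilaton and finite nuclei are not covered. When $N^-$ is populated in asymmetric matter, the twin in general requires the $a_0$ field. Whether a one-scalar twin always exists along the $\beta$-equilibrium line remains open.

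The exact upper end has been found only under the conditions of Theorem 2. No improved observational upper limit is claimed, as that would require applying the bounds to posterior samples of the EoS.

### 4.3 Composition and the chiral transition

Twins may divide the baryon number differently between $N^+$ and $N^-$, so neutron-star cooling could distinguish them.

Their cold thermodynamics, however, does not reveal chiral restoration. If the original model has $x=0$ and $\tilde m_0<m_0$, then $\tilde{\mathcal N}(\nu_0,0)>n$, and the field selected in Lemma 1 has $y>0$. The EoS of a restored phase is thus reproduced by a phase with a non-zero condensate. Likewise, every crossover or first-order transition in the cold EoS of a mirror model also occurs with the naïve spectrum. A smooth transition is therefore not evidence for a non-zero $m_0$.

## 5. Conclusions

Once the scalar potential is left free, the cold equations of state of the mean-field parity-doublet model form a nested family. A small $m_0$ permits stiff matter, but it also reproduces exactly all the soft matter available at a large $m_0$. Nuclear saturation and neutron-star masses, radii and tidal deformabilities consequently provide no potential-independent lower bound on the chirally invariant mass, however precise they become.

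The two-sided windows of earlier work are replaced by an interval that begins at zero, whose upper end is given by Theorem 2 within its range of validity. A lower bound requires information beyond the cold EoS. Theorem 3 and Equation (2.16) identify two sufficient sources: thermal data at known vector coupling, or the condensate and the Dirac mass at a common density.
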